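# Synthetic Control: A Statistical Theory of Data-Driven Predictor Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** The synthetic control estimator chooses a predictor weight matrix $V$ to fit pre-treatment outcomes. Abadie and Shang (2026) show how to compute this estimator exactly. This article derives its large-sample distribution. In a linear factor model, the search over $V$ removes the bias caused by unobserved confounders, even when the predictors carry no information about them. For a treated unit outside the convex hull of $J$ donors, we show that on the order of $k\log(eJ/k)$ noisy predictors make every weighted average of $k$ donors the synthetic control for some positive diagonal $V$. The estimator is asymptotically unbiased and normal once the number of predictors $K$ exceeds $2\log J$ by a constant factor. For a treated unit inside the hull, two predictors suffice. With $K$ fixed, the search then ranges over on the order of $N=(\log J)^{K-1}$ synthetic controls for diagonal $V$, and $N=J^{K-1}$ for general $V$. With $F$ factors and a long validation window, the mismatch in the unobserved loadings has exact order $N^{-1/(K+F)}$. Overfitting inflates the variance exactly when the window is shorter than $2\log N/\log(1+1/K)$.

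## 1. Introduction

A synthetic control (Abadie and Gardeazabal, 2003; Abadie, Diamond, and Hainmueller, 2010, 2015) is a weighted average of $J$ untreated donors, chosen to resemble a treated unit on $K$ predictors. A matrix $V$ determines how resemblance is measured. In the original procedure, $V$ is itself chosen so that the synthetic control tracks $L$ pre-treatment validation outcomes.

Little is known about the distribution of this estimator. Existing large-sample theory mostly concerns versions that match on a long series of outcomes, whereas the best-known applications use six or seven predictors and let the data choose $V$. Abadie and Shang (2026) characterize the donor weights that some $V$ can produce, the *attainable set*, and minimize the validation loss over it exactly. They interpret the restriction to this set as regularization, and they caution that a larger class of matrices may overfit. Three questions remain. How restrictive is the attainable set? Does the estimator remove the bias from unobserved confounders? When does it overfit?

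This article makes three corresponding contributions.

First, the attainable set can be far less restrictive than the term "matching" suggests. If on the order of $k\log(eJ/k)$ predictors contain independent noise, every weighted average of $k$ donors is attainable, however badly it matches the treated unit (Theorem 1). The estimator then fits any validation outcomes at least as well as best subset selection with $k$ donors. For purely random predictors we find the exact threshold, at which diagonal $V$ requires twice as many predictors as general $V$ (Theorem 2).

Second, this flexibility removes confounding bias. The estimator is asymptotically unbiased and normal under selection on unobserved factor loadings, with many predictors (Theorem 3) or with a fixed number of them (Theorem 4). Neither result requires the predictors to be related to the loadings. If they are unrelated, every $V$ chosen without the outcomes leaves the same bias as a simple average of the donors.

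Third, with a fixed number of predictors we obtain the exact rate at which the loadings are matched and the exact point at which overfitting begins (Theorem 4). The rate is polynomial in $J$ for general $V$ and only logarithmic for diagonal $V$.

Two strands of the synthetic control literature are closest to these results. The first studies bias in factor models. Abadie, Diamond, and Hainmueller (2010) bound the bias under a perfect pre-treatment fit, and Ferman and Pinto (2021) show that it persists under imperfect fit when $J$ is fixed. Ferman (2021) proves that it vanishes as $J$ grows, provided the number of lagged outcomes among the predictors diverges. Hirshberg (2021) and Zhang, Wang, and Zhang (2022) give rates under a fixed metric. In all these papers, the predictors themselves reveal the loadings. Our results dispense with that requirement.

The second strand studies the choice of $V$. Vives-i-Bastida (2022) analyzes a penalized choice with $J$ and $K$ fixed, and Pouliot, Xie, and Liu (2026) propose information criteria. Kaul et al. (2022) show that covariates become irrelevant when every validation outcome is a predictor. Kuosmanen et al. (2021) find a similar collapse when $V$ may be singular, and Becker and Klößner (2018) check numerically whether the outcome-only solution is attainable. Theorem 1 shows that the collapse can occur with strictly positive $V$ and with no validation outcome among the predictors.

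The proofs borrow from other fields. Theorems 1–3 use the small-ball method of Mendelson (2015) and the Gaussian comparison of Gordon (1988). For general $V$, the threshold in Theorem 2 is the face threshold of Donoho and Tanner (2009). The counts in Section 4 are related to counts of empty simplices (Bárány and Füredi, 1987) and empty ellipses (Devillers, Erickson, and Goaoc, 2008; Devillers and Duménil, 2021). The overfitting calculation adapts random coding arguments from rate-distortion theory, as used for sparse regression codes by Venkataramanan, Joseph, and Tatikonda (2014).

Section 2 defines the estimator and the model. Sections 3 and 4 treat the exterior and interior cases. Section 5 concludes and lists the cases left open. The appendix contains the proofs.

**Notation.** $\Delta^m$ is the unit simplex in $\mathbb R^m$, $\|\cdot\|$ is the Euclidean norm, and $\|x\|_V^2=x'Vx$. The standard normal upper tail is $\bar\Phi$. Positive constants $c,C$ may change from line to line. An event holds *with high probability* if its probability tends to one. We write $A\asymp_p B$ when $A/B$ and $B/A$ are both $O_p(1)$.

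## 2. The Estimator and the Model

### 2.1. Setup

Unit 1 is treated and units $2,\dots,J+1$ are donors, with $J\ge2$. Unit $j$ has predictors $X_j\in\mathbb R^K$ and validation outcomes $Z_j\in\mathbb R^L$. The donors' vectors form the columns of $X_0$ and $Z_0$, and $\mathcal P$ is the convex hull of the columns of $X_0$. The validation loss of $w\in\Delta^J$ is
$$Q(w)=L^{-1}\|Z_1-Z_0w\|^2 .$$

We consider two classes for $V$. The *diagonal class* contains the diagonal matrices with positive diagonal entries. The *full class* contains all symmetric positive definite matrices. For either class, the attainable set $\mathcal W$ is that of Abadie and Shang (2026).

In the exterior case, $X_1\notin\mathcal P$, the set $\mathcal W$ is the closure of the set of solutions to
$$\min_{w\in\Delta^J}\|X_1-X_0w\|_V^2 \tag{1}$$
as $V$ ranges over the class.

In the interior case, $X_1\in\mathcal P$, ties among exact matches are broken by the vanishing penalty of Abadie and L'Hour (2021), computed in the metric $V$. A *cell* is a set of $K+1$ donors whose simplex has $X_1$ in its interior. Its weights are the barycentric coordinates of $X_1$. Abadie and Shang (2026, Section 5.2) show that $V$ uniquely selects a cell if and only if the ellipsoid $\{x:\|x-z\|_V\le R\}$ that has the cell's donors on its boundary contains no other donor. A cell is *attainable* if this happens for some $V$ in the class. The set $\mathcal W$ consists of the weights of the attainable cells.

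In both cases, the estimated weights and the estimated effect in a post-treatment period $t$ are
$$\hat w\in\operatorname*{argmin}_{w\in\mathcal W}Q(w),\qquad \hat\tau_{1t}=Y_{1t}-\sum_{j=2}^{J+1}\hat w_jY_{jt}.$$
The target is $\tau_{1t}=Y_{1t}-Y_{1t}^N$, where $Y^N$ denotes outcomes without the intervention.

### 2.2. The Factor Model

**Assumption 1.** *In the validation periods and in period $t$,*
$$Y^N_{js}=\delta_s+\lambda_s'\mu_j+\epsilon_{js},\qquad \mu_j\in\mathbb R^F,$$
*with $F\ge1$ fixed. The factors are nonrandom and $\lambda_t$ is bounded. The $L\times F$ matrix $\Lambda$ of validation factors satisfies $\Omega_L=\Lambda'\Lambda/L\to\Omega\succ0$. The shocks are i.i.d. $N(0,\sigma^2)$ with $\sigma>0$, and are independent of all predictors and loadings. The treated loading $\mu_1$ is fixed.*

Predictors may include outcomes from before the validation window. Because $\mu_1$ need not be typical of the donors, the model allows selection on unobservables.

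Define the *loading mismatch* $b(w)=\mu_1-\sum_jw_j\mu_j$. Given the loadings and the pre-treatment data,
$$\hat\tau_{1t}-\tau_{1t}\sim N\big(\lambda_t'b(\hat w),\ \sigma^2(1+\|\hat w\|^2)\big). \tag{2}$$
Thus $b(\hat w)$ governs the bias and $\|\hat w\|^2$ governs the variance.

As a benchmark, suppose the donor loadings are identically distributed and independent of the predictors. Any weights computed from the predictors alone then satisfy
$$E\,b(w)=\mu_1-E\mu_2 . \tag{3}$$
In this benchmark, any reduction in bias must come from the search over $V$.

## 3. The Exterior Case

### 3.1. A Criterion for Attainability

Let $r(w)=X_1-X_0w$. The feasible directions at $w$ form the cone
$$\mathcal T(w)=\{h\in\mathbb R^J:\mathbf 1'h=0,\ h_j\ge0\text{ whenever }w_j=0\}.$$
We say that predictor $i$ *vetoes* $h$ at $w$ if $r_i(w)(X_0h)_i<0$. Moving along $h$ then worsens the match on that predictor.

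**Lemma 1.** *If every nonzero $h\in\mathcal T(w)$ is vetoed by some predictor, then $X_1\notin\mathcal P$, and $w$ is the unique solution of (1) for some positive diagonal $V$.*

This is the familiar link between Pareto efficiency and weighted sums of objectives. A single veto suffices, so the condition is preserved when predictors are added.

### 3.2. Sparse Weights Are Attainable

Call a set of predictors *$B$-noisy* if its members can be written as
$$X_{ji}=\bar X_{ji}+s_iU_{ji},\qquad j=1,\dots,J+1.$$
Here the $U_{ji}$ are independent standard normal, $s_i>0$, and the $\bar X_{ji}$ are nonrandom with $|\bar X_{ji}-\bar X_{1i}|\le Bs_i$. Lagged outcomes in a factor model with bounded factors and loadings have this form, conditionally on the loadings.

**Theorem 1.** *Suppose $K_0$ of the predictors are $B$-noisy and the others are arbitrary. There is $c>0$, depending only on $B$, with the following property. If $1\le k\le J$ and $k\log(eJ/k)\le cK_0$, then with probability at least $1-e^{-cK_0}$:*

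*(i) $X_1\notin\mathcal P$, and every $w\in\Delta^J$ with at most $k$ nonzero entries is the unique solution of (1) for some positive diagonal $V$.*

*(ii) For both classes and all values of the validation outcomes,*
$$Q(\hat w)\le\min_{w\in\Delta^J}Q(w)+\frac1k\max_j\frac{\|Z_1-Z_j\|^2}{L}.$$

The theorem uses no model for the outcomes. Suppose the minimizer of $Q$ over the whole simplex, the *outcome-only solution*, is unique and uses at most $k$ donors. Then $\hat w$ equals it, and the predictors have no effect on the estimate.

The theorem also limits the interpretation of $V$. Applied to the noisy predictors alone, it gives a matrix $V^0$ that yields $w$ and is zero on all other predictors. If $V$ is the matrix in part (i), then $V^0+\eta V$ yields $w$ for every $\eta>0$. The other predictors can therefore receive negligible weight, however important they are for the outcome.

For purely random predictors, the required number can be found exactly. For independent standard normal $g_1,\dots,g_J$, let
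$$\kappa(J,k)=E\min_{u\in\mathbb R}\Big\{\sum_{j\le k}(g_j-u)^2+\sum_{j>k}(g_j-u)_+^2\Big\}.$$
This quantity is at most $J-1$. It behaves like $2k\log(J/k)$ when $k$ is large and $k/J$ is small (Donoho and Tanner, 2009).

**Theorem 2.** *Let $X_1,\dots,X_{J+1}$ be independent $N(0,I_K)$. Let $w\in\Delta^J$ be a nonrandom sequence with $k$ nonzero entries and $\|w\|\to0$. Set $a=2$ for the diagonal class and $a=1$ for the full class. Then*
$$\Pr(w\in\mathcal W)\to\begin{cases}1&\text{if }\liminf K/\kappa(J,k)>a,\\ 0&\text{if }\limsup K/\kappa(J,k)<a.\end{cases}$$

When the outcomes are independent of the predictors, Theorem 2 applies conditionally to the outcome-only solution. It then locates the point at which the attainability restriction stops binding.

### 3.3. Bias and Variance

Removing the bias requires only one good attainable weight vector, so it takes fewer predictors than Theorem 1 does.

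**Assumption 2.** *For all units, $X_j=\Gamma\mu_j+U_j$. The matrix $\Gamma$ is nonrandom with uniformly bounded entries. The $U_j$ are i.i.d. $N(0,I_K)$ and independent of the loadings. The donor loadings are i.i.d. from a fixed distribution with bounded support, and $\mu_1$ is interior to the convex hull of that support.*

There is no rank condition on $\Gamma$, and $\Gamma=0$ is allowed.

**Theorem 3.** *Let Assumptions 1 and 2 hold, with $J\to\infty$, $\log J/L\to0$, and $\liminf K/\log J>2$. Then $X_1\notin\mathcal P$ with high probability. For both classes,*
$$\|b(\hat w)\|^2+\|\hat w\|^2=O_p\left(\frac1{\min\{K,J\}}+\sqrt{\frac{\log J}{L}}\right)$$
*and*
$$\frac{\hat\tau_{1t}-\tau_{1t}}{\sqrt{Q(\hat w)}}\xrightarrow{d}N(0,1).$$

In contrast to (3), a synthetic control built on random numbers is asymptotically unbiased once $V$ is optimized. Its root mean squared validation error is a valid standard error.

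The first term of the rate cannot be improved. Almost surely, a point on the boundary of $\mathcal P$ uses at most $\min\{K,J\}$ donors, so $\|\hat w\|^2\ge1/\min\{K,J\}$.

The constant 2 marks the edge of the exterior case. When $\Gamma=0$, $K\to\infty$, and $\limsup K/\log J<2$, the treated unit lies inside the hull with high probability (Brazitikos, Giannopoulos, and Pafis, 2022).

## 4. The Interior Case

We now fix the number of predictors. As the donor pool grows, the treated unit falls inside the hull, and the synthetic control uses exactly $K+1$ donors. The number of factors may be much larger than $K$.

**Assumption 3.** *$K\ge2$ and $X_1$ are fixed. The donor pairs $(X_j,\mu_j)$ are i.i.d. with a density $f(x,\mu)\le Ce^{-c(\|x\|+\|\mu\|)}$ that is bounded away from zero near $(X_1,\mu_1)$.*

Predictors and loadings may be dependent or independent. A term $\theta_s'X_j$ may be added to the outcome model, because it cancels for every exact match.

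### 4.1. The Number of Attainable Cells

Define
$$N=\begin{cases}(\log J)^{K-1}&\text{for the diagonal class},\\ J^{K-1}&\text{for the full class}.\end{cases}$$

**Proposition 1.** *Under Assumption 3, as $J\to\infty$, $X_1\in\mathcal P$ with high probability and $|\mathcal W|\asymp_pN$. For every $\eta>0$,*
$$\Pr\Big(\min_{w\in\mathcal W}\|b(w)\|\le\eta N^{-1/F}\Big)\le C\eta^F+o(1).$$

The last bound applies to every rule that selects an attainable cell, including one that knows the loadings. Under diagonal $V$, no such rule reduces the mismatch faster than a power of $\log J$.

### 4.2. Bias, Variance, and Overfitting

**Theorem 4.** *Let Assumptions 1 and 3 hold, with $J,L\to\infty$ and $\log N/L\to\alpha\in[0,\infty)$. Set*
$$y^*=\max\Big\{\frac1{K+1},\ 1-e^{-2\alpha}\Big\}.$$

*(i) For both classes, $b(\hat w)\xrightarrow{p}0$ and*
$$\frac{\hat\tau_{1t}-\tau_{1t}}{\sigma\sqrt{1+\|\hat w\|^2}}\xrightarrow{d}N(0,1).$$

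*(ii) For the diagonal class, $\|\hat w\|^2\xrightarrow{p}y^*$. For the full class, the same holds if $y^*\le1/(K-1)$, and otherwise $\|\hat w\|^2\ge1/(K-1)-o_p(1)$.*

*(iii) If $\alpha=0$, then $(\hat\tau_{1t}-\tau_{1t})/\sqrt{Q(\hat w)}\xrightarrow{d}N(0,1)$ and*
$$\|b(\hat w)\|=O_p\big(N^{-1/(K+F)}+(\log N/L)^{1/4}\big).$$
*If the second term is at most of the order of the first, then $\|b(\hat w)\|\asymp_pN^{-1/(K+F)}$.*

By part (i), two predictors suffice to remove the bias from any fixed number of factors. One predictor does not suffice in general, since there is then no $V$ to choose and (3) applies.

Part (ii) gives the overfitting threshold. The smallest variance available with $K+1$ donors is $\sigma^2\{1+1/(K+1)\}$. In both classes, the estimator attains it if and only if
$$\alpha\le\tfrac12\log(1+1/K).$$
Beyond this point, the estimator concentrates its weights in order to fit the shocks of the treated unit. For the diagonal class, the proof shows that the validation loss then converges to $\sigma^2e^{-2\alpha}$, while the post-treatment variance converges to $\sigma^2(2-e^{-2\alpha})$. Each further gain in fit produces an equal loss out of sample.

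Part (iii) shows the cost of restricting $V$ to be diagonal. If $L$ grows like a power of $J$, the two classes have the same limiting variance. The mismatch, however, falls polynomially in $J$ under the full class and logarithmically under the diagonal class.

## 5. Conclusion

The search over predictor weights acts as a search over sets of donors. It matches unobserved loadings because it offers the validation outcomes many sets to choose from, and it does so whether or not the predictors are informative. This gives a justification for the estimator in its original form. It also cautions against reading $V$ as a measure of predictor importance.

The results concern the global optimum, which the method of Abadie and Shang (2026) computes, and need not extend to local optima. The distribution theory assumes independent Gaussian shocks and a large donor pool. It does not cover sequences with $K\to\infty$ and $K\le(2+o(1))\log J$, or a treated unit outside the support of a fixed number of predictors.

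## Appendix

### A. Proofs for Section 3

**Proof of Lemma 1.** Write $r=r(w)$. The vectors $(r_i(X_0h)_i)_{i\le K}$ with $h\in\mathcal T(w)$ form a polyhedral cone, which by hypothesis is disjoint from $\Delta^K$. Strong separation gives $d$ with $\min_id_i>0$ and $\sum_id_ir_i(X_0h)_i\le0$ for all $h\in\mathcal T(w)$. A veto of $h$ implies $X_0h\ne0$ and $r\ne0$. Hence, for $V=\operatorname{Diag}(d)$ and nonzero $h\in\mathcal T(w)$,
$$\|r-X_0h\|_V^2\ge\|r\|_V^2+\|X_0h\|_V^2>\|r\|_V^2>0 .$$
So $w$ is the unique minimizer in (1), and the minimum is positive. ∎

For bounded $\mathcal H\subset\mathbb R^J$, define
$$\omega^*(\mathcal H)=\sup_\zeta E\sup_{h\in\mathcal H}\zeta'h .$$
The outer supremum is over random vectors with $Ee^{u\zeta_j}\le e^{u^2/2}$ for all $u$ and $j$. The coordinates may be dependent. A singleton has $\omega^*=0$.

**Lemma A.1.** *Suppose $K_0$ predictors are $B$-noisy. Let $\mathcal U\subseteq\Delta^J$, and let $\mathcal H$ be a set of unit vectors, both nonrandom. There is $c=c(B)>0$ such that, if $\omega^*(\mathcal U)+\omega^*(\mathcal H)\le c\sqrt{K_0}$, then with probability at least $1-e^{-cK_0}$ every $h\in\mathcal H$ is vetoed at every $w\in\mathcal U$.*

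*Proof.* Shifting or rescaling a predictor does not change its vetoes, so take $s_i=1$ and $\bar X_{1i}=0$. The function
$$\phi(r,a)=\min\{1,|r|,|a|\}\,\mathbb 1\{ra<0\}$$
is 1-Lipschitz. Let $\phi_i=\phi(r_i(w),(X_0h)_i)$. It suffices to show that $\sum_i\phi_i>0$ for all $(w,h)$.

Fix $(w,h)$. The variable $(X_0h)_i$ is normal with variance one. The variable $(X_0w)_i$ is normal with mean in $[-B,B]$ and variance at most one. So with probability at least $1/2$, both $|(X_0h)_i|\ge1/2$ and $|(X_0w)_i|\le B+2$. Given the donors, with probability $\bar\Phi(B+3)$ the variable $X_{1i}$ exceeds $B+3$ in absolute value and has the opposite sign to $(X_0h)_i$. Therefore
$$E\phi_i\ge p:=\bar\Phi(B+3)/4 .$$

Let $\xi_i,\tilde\xi_i$ be independent random signs. The vector contraction inequality (Maurer, 2016) states that, for 1-Lipschitz $\phi$,
$$E\sup\sum_i\xi_i\phi(r_i,a_i)\le\sqrt2\,E\sup\sum_i(\xi_ir_i+\tilde\xi_ia_i).$$
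Also $E\exp(u\sum_i\xi_iX_{ji})\le\exp\{u^2(1+B^2)K_0/2\}$ for each $j$. Symmetrization then gives
$$E\sup_{w,h}\sum_i(E\phi_i-\phi_i)\le2\sqrt{2(1+B^2)K_0}\,\{\omega^*(\mathcal U)+\omega^*(\mathcal H)\},$$
which is at most $pK_0/4$ for small $c$. The predictors are independent and $0\le\phi_i\le1$. By the bounded differences inequality, the supremum is at most $3pK_0/4$ with probability at least $1-e^{-p^2K_0/2}$. ∎

**Proof of Theorem 1.** Let $\mathcal B=\{h:\|h\|\le1,\ \|h\|_1\le2\sqrt k\}$, which contains $\Delta^J$. Suppose $w$ has at most $k$ nonzero entries and $h\in\mathcal T(w)$ is a unit vector. Then $h$ has at most $k$ negative entries, and they carry half of $\|h\|_1$. Hence $h\in\mathcal B$.

Let $R^2$ be the sum of the $k$ largest values of $\zeta_j^2$. Separating those coordinates from the rest gives $\sup_{\mathcal B}\zeta'h\le3R$. Since $Ee^{\zeta_j^2/4}\le\sqrt2$, Jensen's inequality gives
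$$\exp\Big(\frac{ER^2}{4k}\Big)\le\frac1k\sum_jEe^{\zeta_j^2/4}\le\frac{\sqrt2J}{k}.$$
Thus $\omega^*(\mathcal B)\le6\sqrt{k\log(eJ/k)}$. Lemmas A.1 and 1 prove (i).

For (ii), use Maurey's sampling argument. Draw $k$ donors independently with probabilities $w$, and let $\tilde w$ be their empirical distribution. Then $\tilde w\in\mathcal W$ by (i), and
$$EQ(\tilde w)\le Q(w)+\max_j\|Z_1-Z_j\|^2/(kL).\qquad∎$$

**Proof of Theorem 2.** Write $r=r(w)$, $\mathcal T=\mathcal T(w)$, $s=\|w\|$, and $u=w/s$. Almost surely $r$ has no zero coordinate. Define
$$\tilde X=X_0(I-uu')+\frac{X_0u+sX_1}{\sqrt{1+s^2}}\,u' .$$
This is a standard Gaussian matrix independent of $r=X_1-sX_0u$. The operator norm of $\tilde X-X_0$ is $O_p(s\sqrt K)$.

For a closed convex cone $\mathcal C$, let $\omega(\mathcal C)=E\max\{g'v:v\in\mathcal C,\|v\|=1\}$, with $g$ standard normal. Its square is within one of the expected squared distance from $g$ to the polar cone (Amelunxen et al., 2014, Proposition 10.2). That expectation equals $\kappa(J,k)$ for $\mathcal T$, $K/2$ for an orthant, and the dimension for a subspace.

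Gordon's (1988) inequality states that $E\min_{h\in\mathcal T}\max_{v\in\mathcal C}v'\tilde Xh\ge\omega(\mathcal C)-\omega(\mathcal T)$, where both vectors have unit length. It also applies to the transpose. Both min-max values are 1-Lipschitz in $\tilde X$, so they have variance at most one. Hence, for any cone $\mathcal C$ that depends only on $r$,
$$\min_{h\in\mathcal T}\max_{v\in\mathcal C}v'X_0h\ge\omega(\mathcal C)-\sqrt\kappa-O_p(1+s\sqrt K), \tag{A.1}$$
$$\min_{v\in\mathcal C}\max_{h\in\mathcal T}v'X_0h\ge\sqrt\kappa-\omega(\mathcal C)-O_p(1+s\sqrt K). \tag{A.2}$$
Here $\kappa\ge k-1\to\infty$, because $\|w\|^2\ge1/k$. Let $\mathcal O$ be the closed orthant that contains $r$.

*Above the threshold.* For the diagonal class, (A.1) with $\mathcal C=-\mathcal O$ is positive with high probability. Every direction is then vetoed, and Lemma 1 applies.

For the full class, (A.1) with $\mathcal C=r^\perp$ shows that $r\notin X_0\mathcal T$. Separation gives $v$ with $v'r>0\ge v'X_0h$ for all $h\in\mathcal T$. As in Abadie and Shang (2026), the matrix $V=vv'/(v'r)+I-rr'/\|r\|^2$ is positive definite and satisfies $Vr=v$. So $w$ solves (1), with a positive minimum.

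*Below the threshold.* Since $r\ne0$, $w$ can be attainable only in the exterior case. Then $X_0w$ lies on the boundary of $\mathcal P$, so some $v\ne0$ has $v'X_0h\le0$ for all $h\in\mathcal T$. For the diagonal class, $w$ solves (1) for a nonnegative diagonal $V$ of unit trace, by taking limits. We may therefore take $v=Vr\in\mathcal O$. With high probability, (A.2) rules out such a $v$, using $\mathcal C=\mathcal O$ for the diagonal class and $\mathcal C=\mathbb R^K$ for the full class. ∎

**Proof of Theorem 3.** We construct an attainable $w$ with $b(w)=0$ and $\|w\|^2\le C/\min\{K,J\}$. One block of predictors singles out a small random pool of donors. A second block vetoes the directions that the first leaves open.

Vetoes survive the addition of predictors, so we may discard predictors and assume $K\le J$. Fix a small $\eta>0$. The second block consists of the last $\lceil\eta K\rceil$ predictors. Let $\mathcal I$ be the set of predictors $i$ in the first block with $|U_{1i}|\ge\eta$, and let $\Gamma_i'$ be row $i$ of $\Gamma$.

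*First step: a score unrelated to the loadings.* Maximize $\sum_{\mathcal I}\theta_i$ over $\theta\in[0,1]^{\mathcal I}$, subject to $\sum_{\mathcal I}\theta_iU_{1i}\Gamma_i=0$. By linear programming duality, the value is
$$\min_{\beta\in\mathbb R^F}\sum_{\mathcal I}(1-U_{1i}\Gamma_i'\beta)_+ .$$
We have $(1-x)_+\ge1-\int_0^1(\mathbb 1\{x>u\}-\mathbb 1\{x<-u\})\,du$. So the maximizer satisfies
$$\sum_{\mathcal I}(1-\theta_i)\le\sup_{\beta,u}\sum_{\mathcal I}\operatorname{sgn}(U_{1i})\big(\mathbb 1\{|U_{1i}|\Gamma_i'\beta>u\}-\mathbb 1\{|U_{1i}|\Gamma_i'\beta<-u\}\big).$$
Given the $|U_{1i}|$, the signs are independent and symmetric. Their coefficient vector is determined by the position of $(\beta,u)$ relative to at most $2K$ hyperplanes, so it takes at most $CK^{F+1}$ values. By Hoeffding's inequality, the supremum is $O_p(\sqrt{K\log K})$.

Set $v_i=\theta_iU_{1i}$ on $\mathcal I$ and $v_i=0$ elsewhere. Then $\Gamma'v=0$. Because $\max_iU_{1i}^2=O_p(\log K)$,
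$$\|v\|^2\ge(1-\eta)(1-\eta^2)K-o_p(K).$$
For $\eta$ small enough, therefore, $(1-\eta)\|v\|\ge\sqrt{2\log J}$ with high probability. The donor scores $z_j=v'X_j/\|v\|=v'U_j/\|v\|$ are i.i.d. standard normal given $U_1$ and the loadings.

*Second step: the pool and the weights.* Let $n=\eta'K$, with $\eta'\in(0,1)$ chosen below. Define
$$x_j=\log\{J\bar\Phi(z_j)/n\},\qquad S=\{j:x_j\le0\}.$$
The $x_j$ are i.i.d. with density $(n/J)e^x$ on $x\le\log(J/n)$. Each donor belongs to the pool $S$ with probability $n/J$, independently of its loading.

Choose finitely many disjoint balls, centered in the support of the loadings, such that any choice of one point from each ball has $\mu_1$ in its convex hull. With high probability, each ball contains the loadings of at least $cn$ members of $S$. A mixture of the uniform weights on these groups gives a vector $w$ supported on $S$ with
$$b(w)=0,\qquad\|w\|^2\le C/n .$$

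*Third step: vetoes by the first block.* Since $b(w)=0$,
$$r(w)=U_1-(z'w)\frac{v}{\|v\|}-\Big(I-\frac{vv'}{\|v\|^2}\Big)\sum_{j\ge2}w_jU_j .$$
Given $U_1$, the scores, and the loadings, the last term is centered Gaussian with coordinate variances at most $C/n$. Its largest coordinate in absolute value is thus $o_p(1)$. Also $|z'w|\le\max_j|z_j|\le\sqrt{2\log J}$ with high probability. It follows that $r_i(w)\operatorname{sgn}(U_{1i})\ge\eta^2-o_p(1)$, uniformly over $i\in\mathcal I$.

Suppose a unit vector $h\in\mathcal T(w)$ is not vetoed by the first block. Then $v'X_0h\ge0$, that is, $z'h\ge0$. Let $\bar\Phi(z^*)=n/J$. Concavity of $\log\bar\Phi$ gives $\chi>0$ with $\chi(z_j-z^*)\le-x_j$ for all $j$. In addition, $z_j\ge z^*$ on $S$, $h_j\ge0$ off $S$, and $\sum_j(z_j-z^*)h_j\ge0$. Hence $h$ belongs to
$$\mathcal H=\Big\{h:\|h\|=1,\ h_j\ge0\text{ for }j\notin S,\ \sum_{j\notin S}x_jh_j\le\|x_S\|\Big\}.$$

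*Fourth step: vetoes by the second block.* For $h\in\mathcal H$ and any $\zeta$,
$$\zeta'h\le\|\zeta_S\|+\|x_S\|+\Big(\sum_{j\notin S}(\zeta_j-x_j)_+^2\Big)^{1/2}.$$
The vectors in the definition of $\omega^*$ satisfy $E\zeta_j^2\le1$ and $E(\zeta_j-x)_+^2\le2e^{-x^2/2}$ for $x\ge0$. Therefore
$$\omega^*(\mathcal H)\le|S|^{1/2}+\|x_S\|+\Big(2\sum_{j\notin S}e^{-x_j^2/2}\Big)^{1/2}.$$
The square of each term is a sum of $J$ i.i.d. variables whose first two moments are $O(n/J)$. By Chebyshev's inequality, $\omega^*(\mathcal H)\le C\sqrt n$ with high probability, for an absolute constant $C$.

Condition on the loadings and the first block. Then $w$ and $\mathcal H$ are fixed, and the second block is $B$-noisy for a fixed $B$. For $\eta'$ small enough, Lemma A.1 shows that the second block vetoes all of $\mathcal H$ with high probability. By Lemma 1, $X_1\notin\mathcal P$ and $w\in\mathcal W$.

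*Fifth step: the validation loss.* Apply Bernstein's inequality to the $J^2$ inner products $(Z_1-Z_j)'(Z_1-Z_l)/L$, conditionally on the loadings. Uniformly over $\tilde w\in\Delta^J$, this gives
$$Q(\tilde w)=\sigma^2(1+\|\tilde w\|^2)+b(\tilde w)'\Omega_Lb(\tilde w)+O_p\big(\sqrt{\log J/L}\big).$$
The inequality $Q(\hat w)\le Q(w)$ yields the rate. It follows that $Q(\hat w)\xrightarrow{p}\sigma^2$, and (2) gives the limit law. ∎

### B. Proofs for Section 4

Normalize $X_1=0$, $\mu_1=0$, and $\sigma=1$, and let $q=K+1$. Label the vertices of a cell $x_0,\dots,x_K$, and regard its weights as a vector $w\in\Delta^q$. Let $\bar w=\mathbf 1/q$, and let $G$ be the $L\times q$ matrix of the cell's validation shocks.

Let $M=(x_1,\dots,x_K)$, with Frobenius norm $\|M\|$. The identity $x_0=-\sum_{l\ge1}w_lx_l/w_0$ gives the change of variables
$$dx_0=|\det M|\,w_0^{-q}\,dw_1\cdots dw_K . \tag{B.1}$$
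The marginal density of the predictors is bounded above, and it is bounded below on a ball around the origin.

**Lemma B.1.** *The expected number of attainable cells with $\|w-\bar w\|\le\rho_1$ and $\|b(w)\|\le\rho_2$ is at most $CN\min\{1,\rho_1\}^K\min\{1,\rho_2\}^F$.*

*Proof.* Label the vertices so that $w_0\ge1/q$. The cell then lies within $C\|M\|$ of the origin. For the full class, let $\nu(M)=|\det M|$. For the diagonal class, let $\nu(M)$ be the product of the row norms of $M$. In both cases $|\det M|\le\nu(M)$.

We first show that, given its vertices, a cell is attainable with probability at most
$$2^K\exp\{-cJ\nu(M)/(1+\|M\|)^K\}. \tag{B.2}$$
For the full class, the empty ellipsoid contains the simplex, whose volume is at least $c\nu(M)$.

For the diagonal class, write the ellipsoid as $\sum_id_i(y_i-z_i)^2\le R^2$. Let $\bar x_i$ and $s_i^2$ be the mean and variance of coordinate $i$ across the vertices. Averaging over the vertices gives
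$$\sum_id_i\{(\bar x_i-z_i)^2+s_i^2\}=R^2 .$$
So the ellipsoid contains every point obtained by moving each $\bar x_i$ a distance of at most $s_i$ in the direction of $z_i$. These points form one of $2^K$ boxes determined by the vertices. Because the origin lies in the simplex, $s_i$ is at least a constant times the norm of row $i$ of $M$. Each box therefore has volume at least $c\nu(M)$.

The ellipsoid is convex and contains the origin. It thus contains the simplex or box scaled by $c/(1+\|M\|)$, which lies where the density is bounded below. No other donor may fall in that set, and (B.2) follows.

Now apply (B.1) and the upper bound on $f$. Integrating over the loadings, starting with vertex 0, contributes $C\min\{1,\rho_2\}^F$. Integrating over $w$ contributes $C\min\{1,\rho_1\}^K$. It remains to bound
$$J^q\int\nu(M)\exp\Big\{-c\|M\|-\frac{cJ\nu(M)}{(1+\|M\|)^K}\Big\}\,dM .$$
Rescale each shell $R-1\le\|M\|<R$, $R=1,2,\dots$, into the unit ball. The function $\nu$ is homogeneous of degree $K$, and $e^{-cR}$ absorbs the resulting powers of $R$. So the expression is at most
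$$CJ^q\int_{\|M\|\le1}\nu\,e^{-cJ\nu}\,dM\le CJ^{K}\sum_{l\ge1}le^{-cl}\operatorname{vol}\{\|M\|\le1,\ \nu\le l/J\}. \tag{B.3}$$

For the full class, $\operatorname{vol}\{\|M\|\le1,\nu\le u\}\le Cu$. Indeed, Lebesgue measure on the unit ball is at most a constant times Gaussian measure. Under the latter, $|\det M|$ is a product of independent $\chi_1,\dots,\chi_K$ variables, where $\chi_1$ has a bounded density and $E\chi_i^{-1}<\infty$ for $i\ge2$.

For the diagonal class, the volume is at most $Cu^K\{\log(e+1/u)\}^{K-1}$. This holds because $\nu^K$ is a product of $K$ independent uniform variables when each row is uniform on the unit ball. In both cases, (B.3) is at most $CN$. ∎

The next lemma is a converse. Let $\mathcal G$ be a set of $L\times q$ matrices with $\pi=\Pr(G\in\mathcal G)>0$ for standard Gaussian $G$. For nonempty $D\subseteq\{0,\dots,K\}$, let $G_D$ denote the corresponding columns, and define
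$$g_D=\pi^{-1}\sup_{G_D}\Pr(G\in\mathcal G\mid G_D).$$

**Lemma B.2.** *Fix $w^0\in\Delta^q$ with positive entries. There is $\rho_0\in(0,1)$ such that the following holds for each $\eta\in(0,1)$, all large $J$, all $\rho\in(0,\rho_0]$, and all $\mathcal G$. At least $c_\eta N\rho^{K+F}\pi$ attainable cells, suitably labeled, satisfy*
$$\|w-w^0\|\le\rho,\qquad\|b(w)\|\le\rho,\qquad G\in\mathcal G,$$
*except with probability at most*
$$C\eta+C_\eta\Big\{\frac1{N\rho^{K+F}\pi}+\sum_D\frac{g_D}{J^{|D|}}\Big\}.$$

*Proof.* Below we define a set $\mathcal S$ of vertex configurations. Each has $\|w-w^0\|\le\rho$ and a circumscribed ellipsoid of the required class with volume at most $C\eta/J$.

Form $q$ disjoint groups of $n=\lfloor J/q\rfloor$ donors, and consider tuples with vertex $l$ from group $l$. Call a tuple *good* if its vertices lie in $\mathcal S$, $\|b(w)\|\le\rho$, and $G\in\mathcal G$. Let $p$ be the probability that a tuple is good. Let $p_D$ be the supremum of this probability conditional on the data of the donors in positions $D$.

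The number $H$ of good tuples has mean $n^qp$. Disjoint tuples are independent, so
$$\frac{\operatorname{Var}H}{(EH)^2}\le\sum_D\frac{p_D}{n^{|D|}p}. \tag{B.4}$$
Given a good tuple, its ellipsoid contains another donor with probability at most $C\eta$. By Markov's inequality, at most $EH/4$ good tuples are unattainable, except with probability $C\eta$. Chebyshev's inequality gives $H\ge EH/2$, except with probability at most four times (B.4). It remains to bound $p$ and $p_D$.

In both constructions, the vertices lie close to the origin. Given the vertices, the loadings near zero that satisfy $\|b(w)\|\le\rho$ have volume at least $c\rho^F$. Hence $p\ge c\operatorname{vol}(\mathcal S)\rho^F\pi$.

*Diagonal class.* Fix a small nondegenerate simplex with weights $w^0$ and no zero coordinates, and let $M^0$ be its matrix. Let $\mathcal S_0$ contain the configurations with $M$ in a small fixed ball around $M^0$ and $\|w-w^0\|\le\rho$. Take this ball and $\rho_0$ small enough that circumradii are bounded and each coordinate of each vertex varies by a factor of less than two.

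Let $\mathcal S$ be the union of the images of $\mathcal S_0$ under the maps $\operatorname{Diag}(2^{-n_1},\dots,2^{-n_K})$, where the $n_i$ are nonnegative integers that sum to $\lceil\log_2(J/\eta)\rceil$. These maps preserve $w$. They carry circumscribed balls to axis-parallel ellipsoids of volume at most $C\eta/J$.

There are at least $cN$ images, and any one vertex determines which image a configuration belongs to. Therefore
$$p\ge c_\eta J^{-q}N\rho^{K+F}\pi,\qquad p_D\le(C/J)^{q-|D|}.$$
Every term of (B.4) is at most $C_\eta/(N\rho^{K+F}\pi)$.

*Full class.* Fix $q$ points $x_l^0$ near the origin, in a hyperplane through it, with $\sum_lw_l^0x_l^0=0$ and with every $K-1$ of them linearly independent. A generic choice of $x_1^0,\dots,x_K^0$ in the hyperplane achieves this. Let $\mathcal S$ contain the configurations with $M$ in a small fixed ball around $M^0=(x_1^0,\dots,x_K^0)$ and
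$$0<|\det M|\le\eta/J,\qquad\|w-w^0\|\le\rho .$$
Every simplex is an affine image of a regular one, so it has a circumscribed ellipsoid whose volume is a fixed multiple of its own. Here that volume is at most $C\eta/J$.

The determinant vanishes at $M^0$ and has a nonzero gradient there. So (B.1) gives
$$p\ge c_\eta J^{-2}\rho^{K+F}\pi .$$

On $\mathcal S$, the determinant of the vertices other than $l$ has absolute value $(w_l/w_0)|\det M|\le C/J$. Given any $K-1$ vertices, the next must therefore lie in a bounded slab of width $C/J$. Given any $K$ vertices, (B.1) confines the last to a set of volume $C\rho^K/J$. Its loading is then confined to a ball of radius $C\rho$. Hence
$$p_D\le\begin{cases}CJ^{-2}\rho^{K+F}g_D\pi&\text{if }|D|\le K-1,\\ CJ^{-1}\rho^{K+F}&\text{if }|D|=K,\\ 1&\text{if }|D|=q.\end{cases}$$
Substituting these bounds in (B.4) completes the proof. ∎

**Proof of Proposition 1.** Lemma B.1 and Markov's inequality give both upper bounds. For the lower bound on $|\mathcal W|$, apply Lemma B.2 with $\rho=\rho_0$ and no restriction on $G$. The existence of a cell also shows that $X_1\in\mathcal P$. ∎

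**Proof of Theorem 4.** We find the limit of the minimized validation loss, and then identify the cells that attain it.

For a unit vector $u\in\mathbb R^L$, the *type* of $G$ relative to $u$ is the pair
$$\hat m=G'u/\sqrt L,\qquad\hat\Sigma=G'(I-uu')G/L .$$
For $\gamma>0$, it satisfies
$$L^{-1}\|\sqrt{\gamma L}\,u-Gw\|^2=(\sqrt\gamma-w'\hat m)^2+w'\hat\Sigma w . \tag{B.5}$$

Let $\mathrm{KL}_D$ be the Kullback–Leibler divergence of $N(m_D,\Sigma_D)$ from the standard normal law:
$$\mathrm{KL}_D(m,\Sigma)=\tfrac12\{\|m_D\|^2+\operatorname{tr}\Sigma_D-|D|-\log\det\Sigma_D\}.$$
For standard Gaussian $G$, $\hat m$ is $N(0,I/L)$ and $L\hat\Sigma$ is an independent Wishart matrix with $L-1$ degrees of freedom. Cramér's theorem therefore gives
$$\Pr\{\mathrm{KL}_D(\hat m,\hat\Sigma)\ge a\}\le e^{-L(a-o(1))}. \tag{B.6}$$

Let $\alpha_D=\lim L^{-1}\log\min\{N,J^{|D|}\}$. This equals $\alpha$ for the diagonal class and $\alpha\min\{1,|D|/(K-1)\}$ for the full class. Define
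$$\mathcal K=\{(m,\Sigma):\mathrm{KL}_D(m,\Sigma)\le\alpha_D\text{ for all }D\},$$
$$\Psi(\gamma,w)=\min_{(m,\Sigma)\in\mathcal K}\{(\sqrt\gamma-w'm)^2+w'\Sigma w\},\qquad\Psi^*=\min_{w\in\Delta^q}\Psi(1,w).$$
The set $\mathcal K$ is compact and convex, and $\Psi$ is continuous. With $\epsilon_1$ the vector of validation shocks of the treated unit, the loss of a cell is
$$Q(w)=L^{-1}\|\Lambda b(w)+\epsilon_1-Gw\|^2 .$$

*First step: $Q(\hat w)\le\Psi^*+o_p(1)$.* Choose $w^0$ with positive entries and $(m,\Sigma)\in\mathcal K$ whose value is arbitrarily close to $\Psi^*$. If $\alpha>0$, move $(m,\Sigma)$ slightly toward $(0,I)$, so that every constraint is strict. Condition on $\epsilon_1$ and let $u=\epsilon_1/\|\epsilon_1\|$. Let $\mathcal G$ contain the matrices whose type is within $\vartheta$ of $(m,\Sigma)$.

If $\alpha=0$, then $(m,\Sigma)=(0,I)$, so $\pi\to1$ and $g_D\le1/\pi$.

If $\alpha>0$, consider the law under which $G-\sqrt L\,um'$ has i.i.d. $N(0,\Sigma)$ rows. Under this law, the probability of $\mathcal G$ tends to one. Its log-likelihood ratio for $G_D$, relative to the standard law, is
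$$\tfrac L2\Big[\|\hat m_D\|^2+\operatorname{tr}\hat\Sigma_D-\operatorname{tr}(\Sigma_D^{-1}\hat\Sigma_D)-\|\hat m_D-m_D\|^2_{\Sigma_D^{-1}}-\log\det\Sigma_D\Big].$$
On $\mathcal G$, this is within $CL\vartheta$ of $L\,\mathrm{KL}_D(m,\Sigma)$. Write $\mathrm{KL}$ for the divergence of all $q$ coordinates. Changing measure, unconditionally and then given $G_D$, yields
$$\pi\ge\tfrac12e^{-L(\mathrm{KL}+C\vartheta)},\qquad\Pr(G\in\mathcal G\mid G_D)\le e^{-L(\mathrm{KL}-\mathrm{KL}_D-2C\vartheta)} .$$

In both cases, $N\pi\to\infty$ and $g_D/J^{|D|}\to0$ when $\vartheta$ is small. For any small fixed $\rho$, Lemma B.2 supplies with high probability an attainable cell with $\|w-w^0\|\le\rho$, $\|b(w)\|\le\rho$, and $G\in\mathcal G$. The claim follows from (B.5) and $\|\epsilon_1\|^2/L\xrightarrow{p}1$.

*Second step: a lower bound.* Fix $\beta\in\mathbb R^F$. Then
$$\|\Lambda\beta+\epsilon_1\|^2/L\xrightarrow{p}\gamma(\beta):=1+\beta'\Omega\beta .$$
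Take types relative to the direction of $\Lambda\beta+\epsilon_1$.

Attainable cells depend only on the predictors, so they are independent of the shocks. By Lemma B.1, they contain $O_p(\min\{N,J^{|D|}\})$ distinct subtuples of size $|D|$. By (B.6) and a union bound, for each $\vartheta>0$ and with high probability, every attainable cell has $\mathrm{KL}_D\le\alpha_D+\vartheta$ for all $D$. These constraints define compact sets that decrease to $\mathcal K$ as $\vartheta\downarrow0$. Hence, uniformly over attainable cells, $\|Gw\|^2/L=O_p(1)$ and
$$L^{-1/2}\|\Lambda\beta+\epsilon_1-Gw\|\ge\Psi(\gamma(\beta),w)^{1/2}-o_p(1).$$

The left side is Lipschitz in $\beta$ with a bounded constant. A finite net therefore extends the inequality to all $\beta$ in a bounded set. The first step and the bound on $\|Gw\|$ imply $b(\hat w)=O_p(1)$. Combining the two steps gives
$$\Psi(\gamma(b(\hat w)),\hat w)-o_p(1)\le Q(\hat w)\le\Psi^*+o_p(1). \tag{B.7}$$

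*Third step: proof of (i).* We claim that $\Psi(\gamma,w)>\Psi(1,w)$ whenever $\gamma>1$. Let $(m,\Sigma)$ attain $\Psi(\gamma,w)$, and let $a=w'm$. If $a\le1$, then $(1-a)^2<(\sqrt\gamma-a)^2$ and the claim follows.

If $a>1$, pick $l$ with $w_lm_l>0$, and replace $m$ by $m/a$. This sets $1-w'm$ to zero, preserves all constraints, and makes those with $l\in D$ strict. A small decrease in $\Sigma_{ll}$ is then feasible, and it strictly lowers $w'\Sigma w$. The claim again follows.

By (B.7), continuity, and compactness, $b(\hat w)\xrightarrow{p}0$ and $Q(\hat w)\xrightarrow{p}\Psi^*$. Moreover, $\hat w$ approaches the set of minimizers of $\Psi(1,\cdot)$ in probability. Equation (2) gives (i).

*Fourth step: proof of (ii).* If $\alpha=0$, then $\Psi(1,w)=1+\|w\|^2$ and (ii) is immediate. Suppose $\alpha>0$, let $y=\|w\|^2$, and define
$$\psi(y)=\min_{a,\ v>0}\Big\{(1-a)^2+v:\ \frac{a^2+v}{y}-1-\log\frac vy\le2\alpha\Big\}.$$
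Divergence does not increase under the map $g\mapsto w'g$. Therefore $\Psi(1,w)\ge\psi(y)$.

Conversely, for feasible $(a,v)$, set $m=aw/y$ and $\Sigma=I+(v/y-1)ww'/y$. With $\varrho=\|w_D\|^2/y$,
$$2\,\mathrm{KL}_D=\varrho a^2/y+\varrho(v/y-1)-\log\{1+\varrho(v/y-1)\}\le2\varrho\alpha ,$$
by convexity in $\varrho$. Hence $\Psi(1,w)=\psi(y)$ for every $w$ under the diagonal class. Under the full class, equality holds whenever $\max_lw_l^2\le y/(K-1)$. Vectors whose $K-1$ largest entries are equal satisfy this condition, and their squared norms cover $[1/q,1/(K-1)]$.

The program that defines $\psi$ is convex. Its optimality conditions give $v=y(1-a)$, where $a\in(0,1)$ is the unique root of
$$a^2/y-a-\log(1-a)=2\alpha . \tag{B.8}$$
Thus $\psi(y)=(1-a)^2+y(1-a)$. Implicit differentiation gives
$$\psi'(y)=(1-a)(1-a/y).$$
The left side of (B.8) increases in $a$ and equals $-\log(1-y)$ at $a=y$. So $\psi$ decreases strictly up to $y=1-e^{-2\alpha}$, where its value is $e^{-2\alpha}$, and increases strictly afterward. Its unique minimizer on $[1/q,1]$ is $y^*$.

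Every minimizer of $\Psi(1,\cdot)$ therefore has $\|w\|^2=y^*$, except possibly under the full class with $y^*>1/(K-1)$. In that case, $\Psi^*\le\psi(1/(K-1))<\psi(y)$ for all $y<1/(K-1)$. This proves (ii).

*Fifth step: proof of (iii).* When $\alpha=0$, both $Q(\hat w)$ and $1+\|\hat w\|^2$ converge to $1+1/q$. The limit law follows from (i).

Let $\xi=\sqrt{\log N/L}$ and $\rho_N=N^{-1/(K+F)}$. Only $O_p(N)$ donors belong to attainable cells. Apply Bernstein's inequality to the inner products of their shocks with one another, with $\epsilon_1$, and with the columns of $\Lambda$. Uniformly over attainable cells, this gives
$$Q(w)=1+\frac1q+\|w-\bar w\|^2+b(w)'\Omega_Lb(w)+O_p(\xi)\{1+\|b(w)\|\}.$$

Apply Lemma B.2 with $w^0=\bar w$, $\rho=R\rho_N$, and no restriction on $G$. Taking $\eta$ small and then $R$ large shows that some attainable cell has $\|w-\bar w\|+\|b(w)\|=O_p(\rho_N)$. Comparing its loss with that of $\hat w$ gives
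$$\|\hat w-\bar w\|+\|b(\hat w)\|=O_p(\rho_N+\xi^{1/2}).$$

Finally, suppose $\xi^{1/2}=O(\rho_N)$. By Lemma B.1,
$$\Pr(\|b(\hat w)\|\le\eta\rho_N)\le\Pr(\|\hat w-\bar w\|>R\rho_N)+CR^K\eta^F+o(1).$$
Choosing $R$ large and then $\eta$ small proves the matching lower bound. ∎
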